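\documentclass[oneside, 11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{geometry}
\usepackage{bbm}
\usepackage[ruled,lined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\car}{\operatorname{Carleson}}
\newcommand{\sparse}{\operatorname{Sparse}}
\newcommand{\weak}{\operatorname{Weak}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}
\title{A greedy reweighting algorithm for sparse collections}
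\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of the main results of G. Rey on sparse collections of general sets.
  Divide each point among the sets containing it in proportion to their weights, and repeatedly double the weight of the set with the smallest share.
  For $n$ sets, $n^2$ doublings determine the Carleson constant up to a factor of $4$ and produce functions witnessing sparseness.
  No geometric assumption is needed, no logarithm is lost, and smaller increments bring the factor arbitrarily close to $1$.

  We also prove Rey's splitting theorem, and his weak-type characterization of the Carleson constant,
  by inspecting a minimal counterexample. Both come out with better constants.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:intro}

Let $\cE$ be a collection of sets of finite positive measure in a measure space $(X,\mu)$.
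Repetitions are allowed, and collections are finite unless we say otherwise.
There are two standard ways to express that the members of $\cE$ overlap little.
The first uses the \emph{shadow} and the \emph{height function} of a subcollection $\cF$,
\begin{align*}
  \sh(\cF) = \bigcup_{R \in \cF} R, \qquad h_{\cF} = \sum_{R \in \cF} \one_R,
\end{align*}
to define the \emph{Carleson constant}
\begin{align*}
  \|\cE\|_{\car(\mu)} = \sup_{\cF \subseteq \cE} \frac{1}{\mu(\sh(\cF))} \sum_{R \in \cF} \mu(R).
\end{align*}
Such suprema always run over finite non-empty subcollections.
The second asks that each set own a fixed portion of itself. We use the formulation of \cite{Rey}, which also suits measures with atoms.

\begin{definition} \label{def:sparse}
  The collection $\cE$ is \emph{$\gamma$-sparse} if there are measurable functions $\varphi_R \geq 0$ with
  \begin{align*}
    \sum_{R \in \cE} \varphi_R \leq 1 \qquad \text{and} \qquad \int_R \varphi_R \,d\mu \geq \gamma \mu(R) \quad \text{for all } R \in \cE.
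  \end{align*}
  The supremum of all such $\gamma$ is denoted by $\|\cE\|_{\sparse(\mu)}$.
\end{definition}

Adding these inequalities over a subcollection shows that
\begin{align} \label{easy}
  \cE \text{ is $\gamma$-sparse} \implies \|\cE\|_{\car(\mu)} \leq \gamma^{-1}.
\end{align}
For dyadic cubes the converse can be found in \cite[Lemma 6.3]{LN}.
For general sets it is due to T. H\"anninen \cite{Hanninen}, whose proof rests on a Hahn--Banach argument of L. Dor \cite{Dor}.

G. Rey \cite{Rey} made the converse constructive. His main result is that a greedy algorithm can find the functions $\varphi_R$,
together with a number $A$ such that $A \leq \|\cE\|_{\car(\mu)} \lesssim A\log(e+A)$ \cite[Theorem 2.2]{Rey}.
A second algorithm replaces the logarithm by $2M/(1-\eta)$ \cite[Corollary 3.3]{Rey}, provided that for some $0<\eta<1$ and all measurable sets $B$
\begin{align} \label{rwt}
  \mu\bigl(\{\mathcal{M}_{\cE}\one_B > \eta\}\bigr) \leq M\mu(B), \qquad
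  \text{where } \mathcal{M}_{\cE} f = \sup_{R \in \cE} \frac{\one_R}{\mu(R)} \int_R |f| \,d\mu.
\end{align}
This holds, for instance, for axis-parallel rectangles and Lebesgue measure, by the $L^2$ bound for the strong maximal function.
Later E. Honig and E. Lorist \cite{HL} obtained the exact constant without \eqref{rwt}.
They rely on algorithms for submodular minimization and for maximum flows, and on the max-flow min-cut theorem.

We replace Rey's two algorithms by a single different one, which has a stronger guarantee than either and whose analysis uses no outside result.

\begin{TheoremLetter} \label{AlgoTheorem}
  Let $\cE$ consist of $n \geq 1$ sets, and let $0 < \varepsilon \leq 1$. In
  \begin{align*}
    T = \biggl\lceil n^2\, \frac{\log(1+1/\varepsilon)}{\log(1+\varepsilon)} \biggr\rceil
  \end{align*}
  steps, Algorithm \ref{algo} finds a number $\delta > 0$ and functions showing that $\cE$ is $\delta$-sparse, where
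  \begin{align*}
    \frac{1}{(1+\varepsilon)^2\delta} \leq \|\cE\|_{\car(\mu)} \leq \frac{1}{\delta}.
  \end{align*}
  In particular $\|\cE\|_{\car(\mu)}\|\cE\|_{\sparse(\mu)} = 1$.
\end{TheoremLetter}

With $\varepsilon = 1$ and $A = 1/(4\delta)$ this says that $A \leq \|\cE\|_{\car(\mu)} \leq 4A$ after $n^2$ steps.
Each step evaluates $n$ integrals. The algorithms of \cite{Rey} need only $n$ rounds, so the gain is in simplicity and accuracy rather than speed.

The idea is to divide every point among the sets containing it in proportion to certain weights, and to keep raising the weight of the poorest set.
A set whose weight has been raised never becomes rich. On the other hand, the weights grow until some subcollection outweighs all the remaining sets,
and then it owns most of its shadow. Poor sets can own most of their shadow only if the Carleson constant is large.

Proportional division with multiplicative updates is a known tool in combinatorial optimization.
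The closest precedent is the fractional matching algorithm of S. Agrawal, M. Zadimoghaddam and V. Mirrokni \cite{AZM},
which was adapted to load balancing in \cite{LLMV}.
Finding an obstruction to Hall's condition by sorting the weights also appears in matrix scaling, see \cite{HHS} and the references there.
Our contribution is the greedy rule below, which needs no guess for the Carleson constant, and its short analysis.

The other two positive results of \cite{Rey} are deduced there from the second algorithm. We prove them directly. Set
\begin{align*}
  \|\cE\|_{\weak(\mu)} = \sup_{\cF \subseteq \cE}\, \sup_{\lambda > 0} \frac{\lambda\, \mu(\{h_{\cF} > \lambda\})}{\mu(\sh(\cF))},
\end{align*}
which is at most $\|\cE\|_{\car(\mu)}$ by Chebyshev's inequality.
We call a finite, possibly empty, collection a \emph{$\gamma$-list} if it can be ordered as $R_1, R_2, \dots$ so that
\begin{align*}
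  \mu\bigl(R_j \setminus (R_1 \cup \dots \cup R_{j-1})\bigr) \geq \gamma \mu(R_j) \quad \text{for all } j.
\end{align*}
These differences are pairwise disjoint, so a $\gamma$-list is $\gamma$-sparse. The case $\gamma = \frac12$ is property $(P_1)$ of \cite{CF}.

\begin{TheoremLetter} \label{SplitTheorem}
  Let $\cE$ be a finite or countable collection satisfying \eqref{rwt} and $\|\cE\|_{\weak(\mu)} < \infty$, and let $0 < \gamma < 1-\eta$.
  Then $\cE$ can be partitioned into at most
  \begin{align*}
    N = \biggl\lceil \frac{M(1-\eta)}{1-\eta-\gamma}\, \|\cE\|_{\weak(\mu)} \biggr\rceil
  \end{align*}
  subcollections, each of them $\gamma$-sparse. When $\cE$ is finite they can be taken to be $\gamma$-lists.
\end{TheoremLetter}

This contains \cite[Theorems A and 4.1]{Rey}, where the bound is $1 + \frac{2M(1-\eta)}{1-\eta-\gamma}\|\cE\|_{\car(\mu)}$.
The examples in \cite[Theorem B]{Rey} show that \eqref{rwt} cannot be dropped.
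For non-atomic measures we also reach the endpoint $\gamma = 1-\eta$, see Remark \ref{endpoint}.
Next is \cite[Theorem C]{Rey}, with half the constant obtained there.

\begin{TheoremLetter} \label{WeakTheorem}
  If \eqref{rwt} holds, then $\displaystyle \|\cE\|_{\car(\mu)} \leq \frac{M}{1-\eta}\, \|\cE\|_{\weak(\mu)}$.
\end{TheoremLetter}

Two ideas in these last proofs are Rey's: applying \eqref{rwt} to a level set of the height function, and trying to append a set to each of $N$ lists.
Working with a minimal counterexample, as one does with critical graphs in coloring problems \cite{SW}, joins them in one inequality.
The algorithm, the order it produces, and the second level-set estimate of \cite{Rey} are then no longer needed.

Section \ref{section:algo} contains the algorithm and the proof of Theorem \ref{AlgoTheorem}.
Theorems \ref{SplitTheorem} and \ref{WeakTheorem} are proved in Section \ref{section:split}, which is independent of it.
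The routine passage to countable collections is left to Section \ref{section:countable}.

\section{An algorithm without the logarithm}
\label{section:algo}

Fix $\cE$, $n$, $\varepsilon$ and $T$ as in Theorem \ref{AlgoTheorem}. Given weights $a_R \geq 1$, define
\begin{align} \label{shares}
  \varphi_R = \frac{a_R \one_R}{\sum_{S \in \cE} a_S \one_S} \qquad \text{and} \qquad s_R = \frac{1}{\mu(R)} \int_R \varphi_R \,d\mu,
\end{align}
with $\varphi_R = 0$ outside $R$. We call $s_R$ the \emph{share} of $R$.
Whatever the weights, $\sum_R \varphi_R \leq 1$, so these functions show that $\cE$ is $(\min_R s_R)$-sparse.

Our only lemma says that a very large weight forces a gap, and that the sets above the gap own most of their shadow.

\begin{lemma} \label{gap}
  If some weight is at least $(1+1/\varepsilon)^n$, then there is a non-empty $\cF \subseteq \cE$, all of whose members have weight greater than $1$, such that
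  \begin{align*}
    \sum_{R \in \cF} \varphi_R \geq \frac{1}{1+\varepsilon} \quad \text{on } \sh(\cF).
  \end{align*}
\end{lemma}
\begin{proof}
  Number the sets so that their weights satisfy $a_1 \leq \dots \leq a_n$, and put $\sigma_k = 1 + a_1 + \dots + a_k$.
  Since $\sigma_0 = 1$ and $\sigma_n > (1+1/\varepsilon)^n$, some $k$ has $\sigma_k > (1+1/\varepsilon)\sigma_{k-1}$. That is,
  \begin{align*}
    \varepsilon a_k > 1 + a_1 + \dots + a_{k-1}.
  \end{align*}
  Let $\cF$ consist of the sets numbered $k, \dots, n$. Their weights exceed $1/\varepsilon \geq 1$.
  If $x \in \sh(\cF)$, the members of $\cF$ containing $x$ have total weight $w \geq a_k$, while the sets outside $\cF$ have total weight less than $\varepsilon w$.
  Hence $\sum_{R \in \cF} \varphi_R(x) \geq w/(w + \varepsilon w)$.
\end{proof}

The algorithm favors the poorest set at every step, and remembers the best division it has seen.

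\begin{algorithm}[H]
  \DontPrintSemicolon
  \caption{$\operatorname{Reweight}(\cE, \varepsilon)$} \label{algo}
  Set $\delta = 0$, and $a_R = 1$ for all $R \in \cE$.\;
  \For{$t = 1, \dots, T$}{
    Compute \eqref{shares} and choose $R$ with the smallest share.\;
    \lIf{$s_R > \delta$}{set $\delta = s_R$, and $f_S = \varphi_S$ for all $S \in \cE$.}
    Multiply $a_R$ by $1+\varepsilon$.\;
  }
  \KwResult{$\delta$ and $\{f_S\}_{S \in \cE}$}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{AlgoTheorem}]
  Let $\delta$ be the returned value, which is positive because all shares are.
  The functions $f_S$ show that $\cE$ is $\delta$-sparse, so $\|\cE\|_{\car(\mu)} \leq 1/\delta$ by \eqref{easy}.

  For the lower bound, let $a_R$, $\varphi_R$ and $s_R$ refer to the final weights. We claim that
  \begin{align} \label{poor}
    a_R > 1 \implies s_R \leq (1+\varepsilon)\delta.
  \end{align}
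  Indeed, just before $a_R$ was raised for the last time, the share of $R$ was the smallest one, and hence at most $\delta$.
  Since then the numerator of $\varphi_R$ has been multiplied by $1+\varepsilon$, and the denominator has not decreased.

  The product of the $n$ weights is $(1+\varepsilon)^T \geq (1+1/\varepsilon)^{n^2}$, so Lemma \ref{gap} applies.
  Integrating its conclusion and using \eqref{poor},
  \begin{align*}
    \mu(\sh(\cF)) \leq (1+\varepsilon) \sum_{R \in \cF} s_R\, \mu(R) \leq (1+\varepsilon)^2 \delta \sum_{R \in \cF} \mu(R).
  \end{align*}
  This is the lower bound. Letting $\varepsilon \to 0$ gives $\|\cE\|_{\car(\mu)}\|\cE\|_{\sparse(\mu)} \geq 1$, and \eqref{easy} is the reverse inequality.
\end{proof}

\begin{remark}
  The proof exhibits a subcollection $\cF$ which attains the Carleson constant up to the factor $(1+\varepsilon)^2$.
  Also, the functions $f_R$ are constant on each cell of the finite partition generated by $\cE$.
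  If $\mu$ is non-atomic, cutting every cell in the proportions $f_R$ gives pairwise disjoint sets $E(R) \subseteq R$ with $\mu(E(R)) \geq \delta\mu(R)$.
\end{remark}

\section{Splitting into sparse subcollections}
\label{section:split}

Throughout this section $K = M\|\cE\|_{\weak(\mu)}$.

\begin{proof}[Proof of Theorem \ref{SplitTheorem} for finite collections]
  The choice of $N$ gives $N\gamma \leq (N-K)(1-\eta)$, and in particular $N > K$.
  Suppose that $\cF \subseteq \cE$ is minimal among the subcollections that cannot be split into $N$ $\gamma$-lists, and let $B = \{h_{\cF} > K\}$.

  Given $R \in \cF$, split $\cF \setminus \{R\}$ into $N$ $\gamma$-lists, with shadows $U_1, \dots, U_N$.
  None of them can be extended by $R$, so $\mu(R \setminus U_i) < \gamma\mu(R)$ for every $i$.
  A point outside $B$ lies in at most $K$ of the $U_i$, and therefore
  \begin{align*}
    (N-K)\,\mu(R \setminus B) \leq \sum_{i=1}^N \mu(R \setminus U_i) < N\gamma\,\mu(R) \leq (N-K)(1-\eta)\,\mu(R).
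  \end{align*}
  We have shown that
  \begin{align} \label{crowded}
    \mu(R \cap B) > \eta\,\mu(R) \quad \text{for every } R \in \cF.
  \end{align}
  Thus $\sh(\cF) \subseteq \{\mathcal{M}_{\cE}\one_B > \eta\}$.
  As $h_{\cF}$ is integer-valued, $B = \{h_{\cF} > \lambda\}$ for some $\lambda > K$. Now \eqref{rwt} gives the contradiction
  \begin{align} \label{absurd}
    \mu(\sh(\cF)) \leq M\mu(B) \leq \frac{K}{\lambda}\,\mu(\sh(\cF)) < \mu(\sh(\cF)).
  \end{align}
\end{proof}

Taking $\gamma = (1-\eta)/2$ and applying \eqref{easy} to each list already proves Theorem \ref{WeakTheorem} up to an absolute factor.
The stated constant comes from another minimal counterexample.

\begin{proof}[Proof of Theorem \ref{WeakTheorem}]
  It is enough to show that every $\cF \subseteq \cE$ satisfies
  \begin{align*}
    (1-\eta)\sum_{R \in \cF} \mu(R) \leq \int \min(h_{\cF}, \lfloor K \rfloor) \,d\mu,
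  \end{align*}
  since the right side is at most $K\mu(\sh(\cF))$. Let $\cF$ be a minimal counterexample and $B = \{h_{\cF} > K\}$.
  Deleting any $R \in \cF$ restores the inequality, while lowering its left side by $(1-\eta)\mu(R)$ and its right side by $\mu(R \setminus B)$.
  So \eqref{crowded} holds, and we reach \eqref{absurd} again.
\end{proof}

\begin{remark} \label{endpoint}
  If $\mu$ is non-atomic, then Theorem \ref{SplitTheorem} holds with $\gamma = 1-\eta$ and any integer $N > M(\|\cE\|_{\car(\mu)} - 1)$.
  Take a minimal counterexample $\cF$ as before, but let $B \subseteq \sh(\cF)$ fill the proportion $g = \min(1, (h_{\cF}-1)/N)$ of each cell that $\cF$ generates in its shadow.
  On $R$ we have $g \geq \frac1N \sum_i \one_{U_i}$, so
  \begin{align*}
    \mu(R \cap B) = \int_R g \,d\mu \geq \frac1N \sum_{i=1}^N \mu(R \cap U_i) > \eta\,\mu(R).
  \end{align*}
  Then \eqref{rwt} gives $\mu(\sh(\cF)) \leq M\mu(B) \leq \frac{M}{N}(\|\cE\|_{\car(\mu)} - 1)\,\mu(\sh(\cF))$, which is impossible.
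\end{remark}

\section{Passing to countable collections}
\label{section:countable}

\begin{proof}[Proof of Theorem \ref{SplitTheorem} for countable collections]
  Write $\cE = \{R_1, R_2, \dots\}$. For each $m$, split the first $m$ sets into $N$ numbered $\gamma$-sparse classes,
  with functions $0 \leq \varphi_j^m \leq \one_{R_j}$ as in Definition \ref{def:sparse}.
  By a diagonal argument there is a subsequence of $m$ along which, for every $j$, the class of $R_j$ is eventually constant
  and $\varphi_j^m$ converges weakly in $L^2(\mu)$ to some $\varphi_j$.
  Assign each $R_j$ to its eventual class.

  Testing against $\one_{R_j}$ gives $\int_{R_j} \varphi_j \,d\mu \geq \gamma\mu(R_j)$.
  Weak limits preserve pointwise bounds, so almost everywhere $\varphi_j \geq 0$ and every finite sum of the $\varphi_j$ within one class is at most $1$.
  There are countably many such conditions. After setting all the $\varphi_j$ to zero on one null set, they show that each class is $\gamma$-sparse.
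\end{proof}

The same limit extends Remark \ref{endpoint} to countable collections.
It also recovers H\"anninen's equivalence, in the form of Definition \ref{def:sparse}.

\begin{corollary}
  A finite or countable collection with finite Carleson constant $\Lambda$ is $\Lambda^{-1}$-sparse.
\end{corollary}
\begin{proof}
  Theorem \ref{AlgoTheorem} with $\varepsilon = 1/m$ shows that the first $m$ sets (all of them, if there are fewer) are $(1+1/m)^{-2}\Lambda^{-1}$-sparse.
  Take weak limits as above, with a single class.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AZM}
S.~Agrawal, M.~Zadimoghaddam, and V.~Mirrokni.
\newblock Proportional allocation: simple, distributed, and diverse matching with high entropy.
\newblock In {\em Proceedings of the 35th International Conference on Machine Learning}, PMLR 80:99--108, 2018.

\bibitem{CF}
A.~C\'ordoba and R.~Fefferman.
\newblock A geometric proof of the strong maximal theorem.
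\newblock {\em Ann. of Math. (2)}, 102(1):95--100, 1975.

\bibitem{Dor}
L.~E. Dor.
\newblock On projections in $L_1$.
\newblock {\em Ann. of Math. (2)}, 102(3):463--474, 1975.

\bibitem{Hanninen}
T.~S. H\"anninen.
\newblock Equivalence of sparse and Carleson coefficients for general sets.
\newblock {\em Ark. Mat.}, 56(2):333--339, 2018.

\bibitem{HHS}
K.~Hayashi, H.~Hirai, and K.~Sakabe.
\newblock Finding Hall blockers by matrix scaling.
\newblock arXiv:2204.07425, 2022.

\bibitem{HL}
E.~A. Honig and E.~Lorist.
\newblock Optimization algorithms for Carleson and sparse collections of sets.
\newblock arXiv:2501.07943, 2025.

\bibitem{LLMV}
S.~Lattanzi, T.~Lavastida, B.~Moseley, and S.~Vassilvitskii.
\newblock Online scheduling via learned weights.
\newblock In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}, 2020.

\bibitem{LN}
A.~K. Lerner and F.~Nazarov.
\newblock Intuitive dyadic calculus: the basics.
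\newblock {\em Expo. Math.}, 37(3):225--265, 2019.

\bibitem{Rey}
G.~Rey.
\newblock Greedy approximation algorithms for sparse collections.
\newblock arXiv:2202.10267, 2022.

\bibitem{SW}
G.~Szekeres and H.~S. Wilf.
\newblock An inequality for the chromatic number of a graph.
\newblock {\em J. Combinatorial Theory}, 4:1--3, 1968.

\end{thebibliography}

\end{document}
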